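\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\rt}{\varnothing}
\newcommand{\Size}{\mathrm{Size}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Rad}{\mathrm{Rad}}
\DeclareMathOperator{\sd}{sd}

\title{Avalanche exponents for stochastic sandpiles on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

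\begin{document}

\begin{abstract}
Activated random walk and the stochastic sandpile model are predicted to drive
themselves to a critical state, in which one extra particle sets off an avalanche
of power-law size. We confirm this on every tree of bounded degree and minimum
degree at least three. In the stationary state, an avalanche has size at least $s$
with probability of order $s^{-1/2}$ and radius at least $k$ with probability of
order $1/k$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{stochastic sandpile} is a system of particles that spread through a graph
by random jumps until no site is too crowded. The two standard examples are the
\emph{stochastic sandpile model} (SSM) and \emph{activated random walk} (ARW)
\cite{Manna,Dhar,RS,Rolla}. In the SSM, a site holding two or more particles sends
two of them to independent, uniformly chosen neighbors. In ARW, active particles
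perform simple random walks at rate one. An active particle that is alone on its
site falls asleep at rate $\lambda\in(0,\infty)$, and it stays put until another
particle arrives and wakes it. Setting $\lambda=0$ would give the frog model.

Both models are run on a finite set of vertices $V$, and particles that leave $V$
are lost. One drops an active particle on a uniformly random site, waits for all
motion to stop, and repeats. This produces a Markov chain on $\{0,1\}^V$ with a
unique stationary distribution $\pi_V$. The activity caused by one added particle
is called an \emph{avalanche}.

Interest in these chains goes back to Bak, Tang, and Wiesenfeld \cite{BTW}, who
proposed that slowly driven systems of this kind become critical with no tuning of
parameters. The signature of this \emph{self-organized criticality} is a power law
for the size of a stationary avalanche, with an exponent that does not depend on
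the details of the model. On trees and in high dimensions, the predicted exponents
are those of a critical branching process \cite{ZLS,Lubeck}. Establishing the
predicted critical behavior of the stochastic models is a long-standing problem;
see the surveys \cite{DRS,Rolla,LS}.

We prove the predicted power laws on trees, for the SSM and for ARW at every sleep
rate. The tree need not have any symmetry. As far as we know, no avalanche exponent
had been determined before for either model with unbiased jumps on graphs of
bounded degree.

\subsection*{Notation}

Throughout, $\TT$ is an infinite tree whose degrees all lie between $3$ and
$\Delta$. We root it at an arbitrary vertex $\rt$. The \emph{level} $|x|$ of a
vertex is its distance from $\rt$, and $B_k=\{x:|x|\leq k\}$. The set $V$ is finite
and connected and contains $\rt$. For $v\in V$, we write $V(v)$ for the set
consisting of $v$ and its descendants in $V$. Sums indexed by $i$ run over the
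children of $v$ in $\TT$, whether or not they belong to $V$.

Sample a configuration from $\pi_V$, add a particle at $\rt$, and let $N_x$ be the
number of jumps made from $x$ in the resulting avalanche. We measure the avalanche
by
\[
\Size=\sum_{x\in V} N_x,\qquad \Area=\#\{x:N_x>0\},\qquad \Rad=\max\{|x|:N_x>0\},
\]
with $\Rad=0$ if there are no jumps. Note that $\Area\leq\Size$.

Intervals are finite intervals of integers, so that $(a,b]=\{a+1,\dots,b\}$. The
letters $c$ and $C$ stand for positive constants that can change from line to line.
They depend only on $\Delta$ and, for ARW, on $\lambda$. In particular, they never
depend on $V$.

\subsection*{Results}

Avalanche exponents are known in several settings for the deterministic abelian
sandpile. Dhar and Majumdar computed the size distribution on the regular tree
\cite{DM}. The tail $s^{-1/2}$ that they found has since been established on
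Galton--Watson trees \cite{JRS} and on $\ZZ^d$ for $d\geq5$ \cite{Hutchcroft}.
These results rest on an exact combinatorial description of the stationary state,
which is equivalent to a uniform spanning tree. No such description is available
for the stochastic models.

For ARW, Stauffer and Taggi showed that the conservative model on a regular tree
has a nontrivial phase transition at every sleep rate \cite{ST}. Levine and Liang
gave an exact sampling algorithm for $\pi_V$ \cite{LL}. On intervals of $\ZZ$, the
density of $\pi_V$ converges to the critical density of the conservative model
\cite{HJJdensity,Forien}; see also \cite{HJJM}, and see \cite{JKM} for the complete
graph. The work closest to ours in its aims is by Johnson, Junge, and Meisel
\cite{JJM}. They study heavy tails in the stationary state on an interval, and they
conjecture that one exponent governs avalanche area, density fluctuations, and
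remixing time there.

Our main result gives the tail of the avalanche size up to constants.

\begin{theorem}\label{thm:size}
Consider the SSM, or ARW with any $\lambda\in(0,\infty)$. For all $s\geq1$,
\[
\P[\Size\geq s]\leq Cs^{-1/2}.
\]
If $V$ contains $B_{C\sqrt s}$, then also
\[
\P[\Area\geq s]\geq cs^{-1/2}.
\]
\end{theorem}

In the notation of the physics literature, both the size exponent and the area
exponent equal $3/2$. We also determine how far an avalanche travels.

\begin{theorem}\label{thm:radius}
In the same setting, $\P[\Rad\geq k]\leq C/k$ for all $k\geq1$. If $V$ contains
$B_k$, then $\P[\Rad\geq k]\geq c/k$.
\end{theorem}

Each event in these theorems is determined by the configuration and the dynamics in
a fixed ball. Hence all four bounds hold for all $s$ and $k$ under any weak limit
point of $\pi_V$ as $V\uparrow\TT$. In such a state, avalanches are almost surely
finite and have infinite expected size.

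An avalanche is not a branching process, even on a tree. Particles travel back
toward the root, sites jump repeatedly, and the configuration that the avalanche
runs through is correlated. We handle these effects with an idea that Hoffman,
Johnson, and Junge used for the frog model on trees \cite{HJJ}. They describe a
subtree only by the point process of particles it sends back to its parent. They
then express this process as an operator $\Aa$ applied to independent copies for
the children, and they iterate $\Aa$ to compare the returns with a Poisson process.

We follow this plan with two changes. First, our return process is indexed by the
number of particles sent into the subtree instead of by time. This makes it
stationary, and $\Aa$ becomes a Palm transform of the kind used in queueing theory
\cite{BB}. Second, we bound the returns from above instead of from below. The key
point is that $\Aa$ distorts the product law of the subtrees by a factor of at most
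two, and that this loss is small enough for a variance to contract
(Lemmas~\ref{lem:domination} and~\ref{lem:variance}). It follows that returns
cannot come in large bursts, which leads to a version of the tree-graph inequality
of Aizenman and Newman \cite{AN}.

Two other ingredients have earlier sources. Singling out one vertex and stabilizing
around it is done in \cite{ST} and \cite{Forien}. Size-biasing along a path is in
the spirit of \cite{LPP}.

\subsection*{Questions}

Our bounds match only up to constants, and we do not show that $\pi_V$ has a unique
limit point. The convergence of $\pi_V$ is conjectured for ARW on $\ZZ^d$ in
\cite{LS}.

\begin{question}
On the regular tree, does $\pi_V$ converge as $V\uparrow\TT$? If so, does
$s^{1/2}\,\P[\Size\geq s]$ converge in the limiting state?
\end{question}

Our proof uses the independence of disjoint subtrees at every step, and it says
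nothing about lattices. Its main estimate does have a natural lattice form.

\begin{question}
Let $G$ be the Green function of simple random walk killed outside $V\subset\ZZ^d$.
For $d\geq5$, does a stationary avalanche started at $0$ satisfy
$\E[N_xN_y]\leq C\sum_zG(0,z)G(z,x)G(z,y)$?
\end{question}

\section{Sandpiles on subtrees}

We first put the two models into a common form. We then define the return process
of a subtree.

\subsection{The threshold model}

Give each $x\in V$ a sequence $\xi_1(x),\xi_2(x),\dots$ of independent, uniformly
chosen neighbors and a sequence of \emph{thresholds} $\tau_0(x),\tau_1(x),\dots$ in
$\{0,1\}$. Suppose that $x$ has made $t$ jumps so far. It is \emph{unstable} if it
holds more than $\tau_t(x)$ particles, and it may then make a jump by sending one
particle to $\xi_{t+1}(x)$. The two models differ only in their thresholds.
\begin{itemize}
\item For the SSM, $\tau_t(x)$ is $1$ for even $t$ and $0$ for odd $t$. A site that
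has made an odd number of jumps is always unstable, so jumps come in pairs.
\item For ARW, the thresholds are independent and equal $1$ with probability
$\lambda/(1+\lambda)$, except that $\tau_0(x)=1$ if $x$ starts with a sleeping
particle. In the usual sitewise construction, $\tau_t(x)$ records whether a sleep
instruction lies between the $t$th and $(t+1)$th jump instructions at $x$.
\end{itemize}
Since $V$ is finite, any finite number of particles stabilizes almost surely. By
the \emph{abelian property}, the final configuration and the number of jumps from
each site do not depend on the order in which unstable sites jump \cite{RS,Rolla}.
After stabilization, the unused instructions have the right law for starting again.
For the SSM, this is because every site has made an even number of jumps. For ARW,
it is because the current threshold at an empty site has not been examined.

Let $Q_x$ be the Markov kernel on $\{0,1\}^V$ that adds a particle at $x$ and
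stabilizes. These kernels commute, by the abelian property. The kernel
$|V|^{-1}\sum_xQ_x$ can reach the full configuration from every state, so it has a
unique stationary distribution $\pi_V$. By commutativity $\pi_VQ_x$ is stationary
as well, and hence
\begin{equation}\label{eq:invariance}
\pi_VQ_x=\pi_V\qquad\text{for all $x\in V$.}
\end{equation}

\subsection{The return process}

Fix $v\in V$ and run the model on $V(v)$ alone, with stationary distribution
$\pi_v=\pi_{V(v)}$. An \emph{input} consists of adding a particle at $v$ and
stabilizing. A particle that jumps from $v$ to its parent is removed and is said to
\emph{return}.

By \eqref{eq:invariance}, there is a stationary sequence of inputs indexed by
$m\in\ZZ$ whose configurations have law $\pi_v$. For input $m$, we record the
configuration $\sigma_m$ it leaves behind, the number $N_x(m)$ of jumps from each
$x\in V(v)$, and the number $F_v(m)$ of returns. We call the whole record the
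\emph{history} $H_v$ and write $\P_v$ and $\E_v$ for its law and expectation. The
\emph{return process} is the point process on $\ZZ$ with $F_v(m)$ points at $m$,
and $F_v(J)$ is its number of points in an interval $J$.

The root has no parent, so $F_\rt=0$. The avalanche in our theorems is input $0$ of
$H_\rt$. A child $i\notin V$ absorbs everything sent to it, and we give it a
trivial history with $F_i=0$.

We need a few quantities attached to simple random walk killed on leaving $V(v)$.
Let $g_v$ be the expected number of visits to $v$ when the walk starts at $v$. Let
$\varphi_v(x)$ be the probability that the walk from $x$ exits through the parent
of $v$, and let $r_v=\varphi_v(v)$. We set $r_v=0$ if $v=\rt$ or $v\notin V$.
Finally, for $x\in V(v)$ put
\[
\rho_v=\frac{g_v}{\deg v},\qquad \gamma(v,x)=\prod_{w}\rho_w,
\]
where the product is over the path from $v$ to $x$, including $v$ and excluding
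$x$. Thus $\gamma(v,v)=1$. The following facts are proved in
Appendix~\ref{app:walk}.

\begin{lemma}\label{lem:walk}
Let $v\in V$.
\begin{enumerate}[(i)]
\item We have $1/\rho_v=\deg v-\sum_ir_i$, as well as $1\leq g_v\leq2$ and
$\rho_v\geq1/\Delta$. If $v\neq\rt$, then $r_v=\rho_v\leq 2/(\deg v+1)\leq1/2$.
\item We have $\rho_v\sum_i(1-r_i)=1-r_v$.
\item For every $j$, the sum of $\gamma(v,x)$ over the vertices $x\in V(v)$ at
level $j$ is at most $2$. It is at least $1$ if $v=\rt$ and $B_j\subseteq V$.
\item If $v\neq\rt$, then $\varphi_v=r_v\varphi_i$ on $V(i)$ for each child
$i\in V$, and $\sum_{x\in V(v)}\varphi_v(x)^2\leq1/2$.
\end{enumerate}
\end{lemma}

\section{A tree-graph inequality for avalanches}

This section is devoted to the following second moment bound. The lower bounds in
Theorems~\ref{thm:size} and~\ref{thm:radius} are short consequences of it.

\begin{theorem}\label{thm:treegraph}
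Let $x,y\in V$, and let $z$ be the last common vertex of the paths from $\rt$ to
$x$ and to $y$. Then
\[
\E[N_xN_y]\leq C\,\gamma(\rt,z)\,\gamma(z,x)\,\gamma(z,y).
\]
\end{theorem}

There are three steps. Proposition~\ref{prop:operator} builds the history of a
vertex from independent histories of its children. Proposition~\ref{prop:bursts}
shows that, apart from an error of bounded mean, a subtree returns little more than
half of what it receives. The last step transfers this bound to an avalanche that
has been biased to reach $x$ and $y$. The bias affects only the subtrees containing
$x$ or $y$, and the other subtrees absorb enough particles to keep the avalanche
thin along the paths to these vertices.

\subsection{The operator $\Aa$ and its connection to the sandpile}

Fix $v\in V$. The idea is to watch only this vertex. Each time it sends a particle
to a child $i$, we stabilize $V(i)$ out of sight and see only how many particles
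come back.

Under the measure $\P^*$, let $\omega$ consist of the following independent
objects:
\begin{enumerate}[(i)]
\item independent, uniformly chosen neighbors $(\xi_t)_{t\in\ZZ}$ of $v$;
\item thresholds $(\tau_t)_{t\in\ZZ}$, which for ARW are independent as above, and
which for the SSM alternate between $0$ and $1$ with a uniformly random phase;
\item a history $H_i$ with law $\P_i$ for each child $i$.
\end{enumerate}
We refer to the index $t$ as a \emph{jump} of $v$. Define $n_i(t)$ by $n_i(0)=0$
and $n_i(t)-n_i(t-1)=\1\{\xi_t=i\}$. If $\xi_t=i$, then jump $t$ delivers input
$n_i(t)$ of $H_i$. Let $\theta^t\omega$ be obtained by shifting the first two
sequences by $t$ and each $H_i$ by $n_i(t)$. Since the histories are stationary and
independent of the jumps, $\theta^t$ preserves $\P^*$.

The net loss of particles from $v$ is given by $X(0)=0$ and
\[
X(t)-X(t-1)=1-\sum_i\1\{\xi_t=i\}F_i(n_i(t)).
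\]
After $m$ inputs and $t$ jumps, we think of $v$ as holding $m-X(t)$ particles. It
therefore comes to rest at
\[
U(m)=\min\{t\in\ZZ:X(t)+\tau_t\geq m\}.
\]
We check in Appendix~\ref{app:palm} that $X(t)/t\to1/g_v$ as $t\to\pm\infty$, so
that $U(m)$ is finite. The \emph{windows} $I_m=(U(m-1),U(m)]$, some of which are
empty, partition the jumps. Write $\ell(t)$ for the input whose window contains
$t$.

Since $X$ rises by at most one per step, $m-X(U(m))\in\{0,1\}$. For the same
reason, $U(m)=0$ forces $\tau_{-1}\leq m\leq\tau_0$. Hence
\begin{equation}\label{eq:count}
\#\{m:U(m)=0\}\leq 1-\tau_{-1}+\tau_0.
\end{equation}

Now we assemble a history for $v$. The configuration $\sigma_m$ has $m-X(U(m))$
particles at $v$, and on $V(i)$ it is the configuration left by input $n_i(U(m))$
of $H_i$. Let $N^*_v(t)=1$, and for $x\in V(i)$ let
$N^*_x(t)=\1\{\xi_t=i\}N_x(n_i(t))$, where $N_x$ is read from $H_i$. Set
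\[
N_x(m)=\sum_{t\in I_m}N_x^*(t),\qquad
F_v(m)=\#\{t\in I_m:\text{$\xi_t$ is the parent of $v$}\}.
\]
Let $H^{(m)}$ be this history, reindexed so that input $m$ becomes input $0$.
Replacing $\omega$ by $\theta^t\omega$ changes the history only by a reindexing.

\begin{definition}
The operator $\Aa$ takes the laws $(\P_i)_i$ to the measure on histories that
assigns to each measurable $f\geq0$ the integral
\[
g_v\,\E^*\sum_{m:\,U(m)=0}f\bigl(H^{(m)}\bigr).
\]
\end{definition}

\begin{proposition}[Self-similarity]\label{prop:operator}
For every $v\in V$, we have $\Aa\bigl((\P_i)_i\bigr)=\P_v$.
\end{proposition}

The proof is a routine verification, which we leave to Appendix~\ref{app:palm}. We
mostly use the proposition in the following form.

\begin{corollary}\label{cor:transport}
Let $f,h\geq0$ satisfy $f(H^{(m)})\leq\sum_{t\in I_m}h(\theta^t\omega)$ for all
$m$. Then $\E_vf\leq g_v\E^*h$. If equality holds in the hypothesis, then it holds
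in the conclusion.
\end{corollary}

\begin{proof}
Let each jump $t$ send mass $h(\theta^t\omega)$ to $U(\ell(t))$, the right endpoint
of its window. By stationarity, the expected mass received by $0$ equals the
expected mass sent by $0$. That is,
\[
\E^*\sum_{m:\,U(m)=0}\ \sum_{t\in I_m}h(\theta^t\omega)=\E^*h.
\]
Now apply Proposition~\ref{prop:operator}.
\end{proof}

In particular, for $x\in V(v)$ and any function $f\geq0$ of the history,
\begin{equation}\label{eq:bias}
\E_v\bigl[N_x(0)f(H_v)\bigr]=g_v\,\E^*\bigl[N_x^*(0)f\bigl(H^{(\ell(0))}\bigr)\bigr].
\end{equation}
Taking $f=1$ gives $\E_vN_v(0)=g_v$ and $\E_vN_x(0)=\rho_v\E_iN_x(0)$ for
$x\in V(i)$. Therefore
\begin{equation}\label{eq:mean}
\E_vN_x(0)=\gamma(v,x)\,g_x.
\end{equation}

\subsection{Iterating $\Aa$ to bound the return process}

The subtrees below $v$ are not independent under $\pi_v$, but their joint law is
bounded by a small multiple of a product measure.

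\begin{lemma}\label{lem:domination}
If $f\geq0$ depends only on the configuration in $V(v)\setminus\{v\}$, then
\[
\int f\,d\pi_v\leq g_v\int f\,d\Bigl(\bigotimes_i\pi_i\Bigr).
\]
\end{lemma}

\begin{proof}
When $U(m)=0$, the configuration $\sigma_m$ agrees on each $V(i)$ with the one left
by input $0$ of $H_i$. These configurations have law $\bigotimes_i\pi_i$ under
$\P^*$ and are independent of the thresholds. The right-hand side of
\eqref{eq:count} has mean one, so the claim follows from
Proposition~\ref{prop:operator}.
\end{proof}

For $v\in V\setminus\{\rt\}$, define
\[
W_v(\sigma)=\sum_{x\in V(v)}\varphi_v(x)\sigma(x).
\]
This is the expected number of returns if every particle of $\sigma$ were to walk
until it left $V(v)$. Its mean under $\pi_v$ can be arbitrarily large, but its
fluctuations cannot.

\begin{lemma}\label{lem:variance}
Under $\pi_v$, the standard deviation of $W_v$ is at most $5/2$.
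\end{lemma}

\begin{proof}
We argue by induction from the leaves, with $W_i=0$ for $i\notin V$. By
Lemma~\ref{lem:walk}(iv),
\[
W_v=r_v\sigma(v)+r_v\sum_iW_i.
\]
Let $d=\deg v$, so that $v$ has $d-1$ children. Apply Lemma~\ref{lem:domination} to
$f=\bigl(\sum_i(W_i-\int W_i\,d\pi_i)\bigr)^2$. By the inductive hypothesis, the
variance of $\sum_iW_i$ under $\pi_v$ is at most $g_v(d-1)(5/2)^2$. Since
$g_v=dr_v$ and $r_v\leq2/(d+1)$,
\[
r_v^2g_v(d-1)\leq\frac{8d(d-1)}{(d+1)^3}\leq\frac{96}{125}<\Bigl(\frac9{10}\Bigr)^2.
\]
Here the middle expression equals $3/4$ at $d=3$ and decreases for $d\geq4$. As
$r_v\sigma(v)$ has standard deviation at most $1/4$, we get
$\sd(W_v)\leq\frac14+\frac9{10}\cdot\frac52=\frac52$.
\end{proof}

We measure the burstiness of the return process near input $0$ by
\[
R_v=1+\sup_{J\ni0}\Bigl(F_v(J)-\tfrac34|J|\Bigr),\qquad
\overline R_v=1+\sup_{J\ni0}\Bigl(F_v(J)-0.55\,|J|\Bigr),
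\]
where the suprema are over intervals. Note that $0\leq R_v\leq\overline R_v$. If
$J=(a,b]$ with $a\leq0\leq b$, then $J\cup\{0\}$ is an interval, and so
\begin{equation}\label{eq:anchored}
F_v(J)\leq\tfrac34|J|+R_v,\qquad F_v(J)\leq0.55\,|J|+\overline R_v.
\end{equation}

\begin{proposition}\label{prop:bursts}
For every $v\neq\rt$, we have $\E_v\overline R_v\leq C$.
\end{proposition}

\begin{proof}
Assume that $v\in V$, the other case being trivial. Extend $\varphi_v$ by $1$ at
the parent of $v$ and by $0$ at the other vertices outside $V(v)$. Let
$\alpha=e^{1/20}-1$ and $\psi=1+\alpha\varphi_v$. This function is harmonic on
$V(v)$. Hence the product of $\psi$ over the positions of all particles, including
those that have left $V(v)$, is a bounded martingale during each stabilization.
Each input multiplies it by $\psi(v)\leq e^{\alpha/2}$, and each returned particle
contributes a factor of $e^{1/20}$. Therefore
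\[
\E_v\biggl[e^{F_v((0,m])/20}\prod_{x\in V(v)}\psi(x)^{\sigma_m(x)-\sigma_0(x)}\biggr]
\leq e^{\alpha m/2}.
\]
Apart from the product, this is the moment generating function bound for a Poisson
process of intensity $1/2$.

To control the product, we use $u-u^2/2\leq\log(1+u)\leq u$ and
Lemma~\ref{lem:walk}(iv). Let $\widetilde W_m=W_v(\sigma_m)-\int W_v\,d\pi_v$ and
\[
Y_m=\tfrac1{20}F_v((0,m])+\alpha\bigl(\widetilde W_m-\widetilde W_0\bigr)-\tfrac12\alpha m.
\]
We obtain $\E_ve^{Y_m}\leq e^{\alpha^2/4}\leq2$. Since $10\alpha\leq0.52$,
\[
\bigl(F_v((0,m])-0.55m\bigr)^+\leq\Bigl(20Y_m-\frac m{100}\Bigr)^+
+\Bigl(2|\widetilde W_0|-\frac m{100}\Bigr)^+
+\Bigl(2|\widetilde W_m|-\frac m{100}\Bigr)^+.
\]
The first term on the right has mean at most $40e^{-m/2000}$, because
$u^+\leq e^u$. The other two have equal means by stationarity, and
$\sum_{m\geq1}(2|\widetilde W_0|-m/100)^+\leq200\widetilde W_0^2$. By
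Lemma~\ref{lem:variance},
\[
\sum_{m\geq1}\E_v\bigl(F_v((0,m])-0.55m\bigr)^+\leq C.
\]
The same bound holds for the intervals $(-m,0]$ by stationarity. Every interval
containing $0$ is the union of an interval $(-m,0]$ and a possibly empty interval
$(0,m']$, and the result follows.
\end{proof}

\subsection{Iterating $\Aa$ along a path}

For an interval $J$ of inputs at $v$, let
\[
b_v(J)=|J|-F_v(J)
\]
be the net number of particles that enter $V(v)$ through $v$. The next lemma
contains two contractions. Part (a) says that an upper bound on $b$ improves as we
move away from the root. Part (b) says that an upper bound on $R$ improves as we
move toward it.

We work under $\P^*$ at a vertex $v\in V$. For an interval $I$ of jumps, let $L(I)$
be the largest number of jumps in $I$ that go to a single neighbor. For a child $u$
of $v$, define
\[
M=\sup_{I\ni0}\bigl(0.98\,(\deg v)L(I)-|I|\bigr)^+,\qquad
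D_u=1+M+\sum_{i\neq u}\overline R_i.
\]
There are $m$ intervals of length $m$ containing $0$. By Hoeffding's inequality,
each of them gives a positive value in the definition of $M$ with probability at
most $\Delta e^{-cm}$, and that value is at most $\Delta m$. Hence $\E^*M\leq C$.
Conditioning on $\xi_0$ multiplies this bound by at most $\Delta$. Together with
Proposition~\ref{prop:bursts}, this shows that
\begin{equation}\label{eq:D}
\text{$(D_u,\xi_0)$ is independent of $H_u$, and }\E^*[D_u\mid\xi_0]\leq C.
\end{equation}

\begin{lemma}\label{lem:balance}
Let $J$ be an interval of inputs at $v$ containing $\ell(0)$. Let
$I=\bigcup_{m\in J}I_m$, and let $J_i$ be the interval of inputs delivered to the
child $i$ by the jumps in $I$. Let $u$ be any child of $v$.
\begin{enumerate}[(a)]
\item We have $b_u(J_u)\leq\frac34\bigl(b_v(J)+D_u\bigr)$.
\item If $v\neq\rt$, then $R_v\bigl(H^{(\ell(0))}\bigr)\leq1+\frac34(R_u+D_u)$.
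\item For each child $i$, choose any $t_i\in I$, and let $R_i'$ be the value of
$R_i$ for the history $H_i$ shifted by $n_i(t_i)$. Then
\[
|I|\leq3\Delta\Bigl(b_v(J)+1+M+\sum_iR_i'\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=\deg v$ and $L=L(I)$. Then $F_v(J)\leq L$ and $|J_i|\leq L$ for all $i$.
The vertex $v$ holds zero or one particle before and after the inputs in $J$. Since
$0\in I$, counting the particles that enter and leave $v$ gives
\begin{equation}\label{eq:balance}
0.98\,dL-M\leq|I|\leq|J|+1+\sum_iF_i(J_i).
\end{equation}
Because $0\in I$, the bounds \eqref{eq:anchored} apply to every $J_i$. We use the
second of them for each $i\neq u$.

If $v\neq\rt$, there are $d-2$ such children, and $0.98d-0.55(d-2)\geq7/3$. Thus
\begin{equation}\label{eq:seventhirds}
\tfrac73L\leq|J|+F_u(J_u)+D_u.
\end{equation}
If $v=\rt$, there are $d-1$ such children, and \eqref{eq:seventhirds} holds with
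$4/3$ in place of $7/3$. As $F_\rt=0$, in both cases
\[
F_v(J)+\tfrac43|J_u|\leq|J|+F_u(J_u)+D_u.
\]
This rearranges to $|J_u|-\frac34F_u(J_u)\leq\frac34(b_v(J)+D_u)$, which implies
(a).

For (b), we instead bound the left-hand side of \eqref{eq:seventhirds} from below
by $\frac43F_v(J)+|J_u|$. This gives
\[
F_v(J)-\tfrac34|J|\leq\tfrac34\bigl(F_u(J_u)-|J_u|+D_u\bigr)\leq\tfrac34(R_u+D_u),
\]
and we take the supremum over $J$.

For (c), apply the first bound in \eqref{eq:anchored} to the shifted histories to
get $F_i(J_i)\leq\frac34L+R_i'$ for every $i$. We also have $|J|\leq b_v(J)+L$, and
$|J|=b_v(J)$ if $v=\rt$. Substituting into \eqref{eq:balance}, we find in both
cases that
\[
(0.23d-0.25)L\leq b_v(J)+1+M+\sum_iR_i'.
\]
The coefficient of $L$ is at least $1/3$, and $|I|\leq\Delta L$.
\end{proof}

Part (b) shows that biasing an input toward a given vertex, however distant, does
not make the returns much burstier.

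\begin{lemma}\label{lem:biased}
For $v\in V\setminus\{\rt\}$ and $x\in V(v)$, we have
$\E_v[N_x(0)R_v]\leq C\gamma(v,x)$.
\end{lemma}

\begin{proof}
Fix $x$, and let $\kappa_v=\E_v[N_x(0)R_v]/\E_vN_x(0)$. If $v=x$, then
\eqref{eq:bias}, Lemma~\ref{lem:balance}(b) for any child $u$, \eqref{eq:D}, and
Proposition~\ref{prop:bursts} give
\[
\kappa_x\leq1+\tfrac34\E^*[R_u+D_u]\leq C.
\]
If $v\neq x$, let $u$ be the child of $v$ with $x\in V(u)$. Then $N_x^*(0)$ is
$\1\{\xi_0=u\}$ times the variable $N_x(0)$ of $H_u$. By \eqref{eq:bias},
Lemma~\ref{lem:balance}(b), and \eqref{eq:D},
\[
\E_v[N_x(0)R_v]\leq\rho_v\Bigl(C\,\E_uN_x(0)+\tfrac34\E_u[N_x(0)R_u]\Bigr).
\]
Since $\E_vN_x(0)=\rho_v\E_uN_x(0)$, this says that
$\kappa_v\leq C+\frac34\kappa_u$. Hence $\kappa_v$ is bounded uniformly along the
path, and \eqref{eq:mean} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treegraph}]
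For $a\geq0$, call two inputs of a history at $v$ \emph{$a$-linked} if some
interval $J$ containing both has $b_v(J)\leq a$. For $v$ on the path from $\rt$ to
$z$, define
\[
\Phi_v(a)=\E_v\biggl[N_x(0)\sum_{m\in\ZZ}N_y(m)\1\{\text{$0$ and $m$ are $a$-linked}\}\biggr].
\]
Input $0$ is $1$-linked to itself, so $\E[N_xN_y]\leq\Phi_\rt(1)$. By
\eqref{eq:bias},
\begin{equation}\label{eq:Phi}
\Phi_v(a)=g_v\sum_{t\in\ZZ}\E^*\Bigl[N_x^*(0)N_y^*(t)
\1\{\text{$\ell(0)$ and $\ell(t)$ are $a$-linked}\}\Bigr].
\end{equation}
Write $\Gamma=\gamma(z,x)\gamma(z,y)$.

We start at $v=z$ and claim that
\begin{equation}\label{eq:base}
\Phi_z(a)\leq C\,\Gamma\,(a+1).
\end{equation}
Suppose that $\ell(0)$ and $\ell(t)$ are $a$-linked through an interval $J$. The
corresponding interval $I$ contains both $0$ and $t$. Apply
Lemma~\ref{lem:balance}(c) with $t_i=t$ for the child whose subtree contains $y$,
if there is one, and with $t_i=0$ for the other children. It shows that at least
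one of the quantities
\begin{equation}\label{eq:list}
a+1,\qquad M,\qquad R_i'\quad(\text{$i$ a child of $z$})
\end{equation}
is at least $\delta|t|$, where $\delta=1/(3\Delta(\Delta+2))$. So it is enough to
show that for each quantity $T$ in this list,
\begin{equation}\label{eq:each}
\sum_{t\in\ZZ}\E^*\bigl[N_x^*(0)N_y^*(t)\1\{T\geq\delta|t|\}\bigr]\leq C\,\Gamma\,(a+1).
\end{equation}

Condition on $(\xi_s)_{s\in\ZZ}$. The histories $H_i$, shifted by $n_i(t_i)$, are
then independent with laws $\P_i$. By the choice of $z$, no child's subtree
contains both $x$ and $y$. Hence $N_x^*(0)$ and $N_y^*(t)$ are conditionally
independent. By \eqref{eq:mean} and Lemma~\ref{lem:walk}(i), their conditional
means are at most $C\gamma(z,x)$ and $C\gamma(z,y)$.

Suppose that $T$ is $a+1$, or $M$, or $R_i'$ for a child whose subtree contains
neither $x$ nor $y$. Then $T$ is conditionally independent of $N_x^*(0)N_y^*(t)$,
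and its law does not depend on $t$. The sum in \eqref{eq:each} is thus at most
$C\Gamma(1+2\E^*T/\delta)$, as required. Suppose instead that $T=R_i'$ with
$y\in V(i)$. Then the sum is at most
\[
C\gamma(z,x)\sum_{t\in\ZZ}\E_i\bigl[N_y(0)\1\{R_i\geq\delta|t|\}\bigr]
\leq C\gamma(z,x)\,\E_i\bigl[N_y(0)(1+2R_i/\delta)\bigr].
\]
This is at most $C\Gamma$, by Lemma~\ref{lem:biased} and the inequality
$\gamma(i,y)\leq\Delta\gamma(z,y)$. The case $x\in V(i)$ is the same with the roles
of $x$ and $y$ exchanged. This proves \eqref{eq:base}.

Now we move toward the root. Let $v\neq z$ be on the path from $\rt$ to $z$, and
let $u$ be the next vertex on the path. A term of \eqref{eq:Phi} vanishes unless
$\xi_0=\xi_t=u$. In that case, if $\ell(0)$ and $\ell(t)$ are $a$-linked through
$J$, then $J_u$ contains $0$ and $n_u(t)$. By Lemma~\ref{lem:balance}(a), these two
inputs of $H_u$ are $\frac34(a+D_u)$-linked. Each input of $H_u$ is delivered by
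exactly one jump. Using the independence in \eqref{eq:D}, we conclude that
\[
\Phi_v(a)\leq\rho_v\,\E^*\Bigl[\Phi_u\bigl(\tfrac34(a+D_u)\bigr)\Bigm|\xi_0=u\Bigr].
\]
Let $C_1$ and $C_2$ be the constants in \eqref{eq:base} and \eqref{eq:D}. By
induction on $j$, if $v$ lies $j$ levels above $z$, then
\[
\Phi_v(a)\leq C_1\,\Gamma\,\gamma(v,z)
\Bigl(\bigl(\tfrac34\bigr)^ja+1+C_2\sum_{l=1}^j\bigl(\tfrac34\bigr)^l\Bigr).
\]
Taking $v=\rt$ and $a=1$ proves the theorem.
\end{proof}

\section{Proofs of the main results}

The upper bound on the radius comes from one more iteration of $\Aa$. By
\eqref{eq:mean}, a first moment bound gives no decay at all. The decay comes from
avalanches that reach level $k$ through two children at once and so are counted
twice.

\begin{lemma}\label{lem:upper}
For all $k\geq1$, we have $\P[\Rad\geq k]\leq C/k$.
\end{lemma}

\begin{proof}
For $v\in V$ with $|v|\leq k$, let $p_v$ be the probability under $\P_v$ that input
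$0$ causes a jump from level $k$. Let $p_v=0$ for $v\notin V$. The set of vertices
that jump in an avalanche is connected, so $\P[\Rad\geq k]=p_\rt$.

Fix $v\in V$ with $|v|<k$ and work under $\P^*$. Let $e_t$ be the indicator that
jump $t$ goes to a child and that the input it delivers causes a jump from level
$k$. If $\tau_{t-1}=1$ and $\tau_t=0$, then by \eqref{eq:count} no window ends at
$t$, so $t$ and $t+1$ lie in the same window. Consider
\[
h=e_0\bigl(1-e_1\1\{\tau_{-1}=1,\,\tau_0=0\}\bigr).
\]
If input $m$ causes a jump from level $k$, then $h(\theta^t\omega)=1$ for the last
$t\in I_m$ with $e_t=1$. Corollary~\ref{cor:transport} therefore gives
$p_v\leq g_v\E^*h$.

Let $\beta=\P^*[\tau_{-1}=1,\tau_0=0]$, which is $1/2$ for the SSM and
$\lambda/(1+\lambda)^2$ for ARW. For any two distinct children, labeled $1$ and
$2$, independence gives $\E^*[e_0e_1]\geq p_1p_2/\Delta^2$. The thresholds are
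independent of $e_0$ and $e_1$, and $g_v\geq1$. Thus
\[
p_v\leq\rho_v\sum_ip_i-\beta\Delta^{-2}p_1p_2.
\]
Put $q_v=p_v/(1-r_v)\in[0,2]$ and $c_0=\beta/(4\Delta^2)$. By
Lemma~\ref{lem:walk}, the weights $w_i=\rho_v(1-r_i)/(1-r_v)$ sum to one and are at
least $1/(2\Delta)\geq2c_0$. Choose child $1$ to maximize $q_i$, and let child $2$
be any other child. Since $w_2\geq c_0q_1$,
\[
q_v\leq\sum_iw_iq_i-c_0q_1q_2\leq q_1-w_2(q_1-q_2)-c_0q_1q_2\leq q_1-c_0q_1^2.
\]
The map $q\mapsto q-c_0q^2$ is increasing on $[0,2]$. So the maxima
$\bar q_j=\max_{|v|=j}q_v$ satisfy $\bar q_j\leq\bar q_{j+1}-c_0\bar q_{j+1}^2$.
Unless $\bar q_0=0$, this implies $1/\bar q_j\geq1/\bar q_{j+1}+c_0$ for all $j<k$.
Hence $p_\rt=\bar q_0\leq1/(c_0k)$.
\end{proof}

The remaining bounds follow from the second moment method.

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, let
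$Z_j=\sum_{|x|=j}N_x$. By \eqref{eq:mean} and Lemma~\ref{lem:walk}, we have
$\E Z_j\leq4$ for all $j$, and $\E Z_k\geq1$ if $B_k\subseteq V$. Sum the bound of
Theorem~\ref{thm:treegraph} over pairs $x,y$ at level $k$, grouping them by $z$. By
Lemma~\ref{lem:walk}(iii),
\begin{equation}\label{eq:second}
\E Z_k^2\leq C\sum_{z\in V\cap B_k}\gamma(\rt,z)
\biggl(\sum_{x\in V(z),\,|x|=k}\gamma(z,x)\biggr)^2\leq Ck.
\end{equation}
Therefore $\P[\Rad\geq k]\geq(\E Z_k)^2/\E Z_k^2\geq c/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
By Lemma~\ref{lem:upper} and Markov's inequality, for every $k\geq1$,
\[
\P[\Size\geq s]\leq\P[\Rad\geq k]+\frac1s\sum_{j<k}\E Z_j\leq\frac Ck+\frac{4k}s.
\]
Taking $k=\lceil\sqrt s\,\rceil$ gives the upper bound.

For the lower bound, suppose that $B_{2k}\subseteq V$. Let $S$ be the number of
vertices $x$ with $k\leq|x|\leq2k$ and $N_x>0$. Theorem~\ref{thm:treegraph} with
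$x=y$ and \eqref{eq:mean} give
\[
\P[N_x>0]\geq\frac{(\E N_x)^2}{\E N_x^2}\geq c\,\gamma(\rt,x).
\]
So $\E S\geq c_1k$ for some constant $c_1$, by Lemma~\ref{lem:walk}(iii). Since
$S\leq Z_k+\dots+Z_{2k}$, the bound \eqref{eq:second} applied at each of these
levels gives $\E S^2\leq Ck^3$. Also $\P[S>0]\leq C/k$ by Lemma~\ref{lem:upper}. We
can therefore choose a constant $c_2$ so small that $c_2k^2\,\P[S>0]\leq c_1k/2$.
By the Cauchy--Schwarz inequality,
\[
\tfrac12c_1k\leq\E\bigl[S\,\1\{S\geq c_2k^2\}\bigr]
\leq\bigl(Ck^3\,\P[S\geq c_2k^2]\bigr)^{1/2}.
\]
Hence $\P[\Area\geq c_2k^2]\geq c/k$, and we finish by taking
$k=\lceil\sqrt{s/c_2}\,\rceil$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:operator}}\label{app:palm}

We first find the drift of $X$. Let $i\in V$ be a child of $v$. The function
$\varphi_i$, extended as in the proof of Proposition~\ref{prop:bursts}, is harmonic
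on $V(i)$. Hence
\[
F_i((0,m])+W_i(\sigma_m)-W_i(\sigma_0)-r_im
\]
is a martingale in $m$ under $\P_i$. Its increments and $W_i$ are bounded, since
$V$ is finite. Azuma's inequality, stationarity, and the Borel--Cantelli lemma show
that $F_i((0,m])/m$ and $F_i((-m,0])/m$ both converge to $r_i$ almost surely. Since
$n_i(t)/t\to1/\deg v$, Lemma~\ref{lem:walk}(i) gives
\[
\lim_{t\to\pm\infty}\frac{X(t)}t=1-\frac{\sum_ir_i}{\deg v}=\frac1{g_v}\quad\text{a.s.}
\]
In particular, $U(m)$ is finite for all $m$, and $U(m)/m\to g_v$ as $m\to\infty$.

Write $\mu=\Aa((\P_i)_i)$. We show that $\mu$ is a stationary probability measure,
that it has the transitions of $H_v$, and that its configurations have law $\pi_v$.
These three properties characterize $\P_v$.

\subsubsection*{Stationarity}
The sequence $\#\{m:U(m)=t\}$ is stationary in $t$ and bounded by $2$. Its averages
converge to $1/g_v$, which is therefore its mean. So $\mu$ has total mass one. Next,
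for each $m$, send mass $f(H^{(m+1)})$ from $U(m)$ to $U(m+1)$. Equating the
expected masses leaving and entering $0$ gives
\[
\E^*\sum_{m:\,U(m)=0}f\bigl(H^{(m+1)}\bigr)=\E^*\sum_{m:\,U(m)=0}f\bigl(H^{(m)}\bigr).
\]
Thus $\mu$ is invariant under the shift of inputs.

\subsubsection*{Transitions}
Only $m=0$ and $m=1$ can satisfy $U(m)=0$, and $v$ then holds $m$ particles in
$\sigma_m$. Fix one of these two values. Reveal $\xi_t$ for $t\leq0$, the
thresholds $\tau_t$ for $t<0$, and each $H_i$ up to input $0$. If $m=1$, reveal
$\tau_0$ as well. This information determines whether $U(m)=0$, and on that event
it determines the constructed history up to input $m$.

Condition on this information and on $U(m)=0$. The later jumps of $v$ are
independent and uniform, and each $H_i$ continues as a Markov chain from its
current configuration. The thresholds $(\tau_t)_{t\geq0}$ have the law prescribed
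for a start from $\sigma_m$. Indeed, for ARW they are independent of what has been
revealed, except that $\tau_0=1$ when $m=1$. For the SSM, the constraint
$\tau_{-1}\leq m\leq\tau_0$ forces $\tau_0=1$ for either value of $m$.

The window $I_{m+1}$ now describes the following procedure. A particle is added at
$v$. As long as $v$ is unstable, it makes a jump, and the subtree receiving the
particle is stabilized. This is one way to stabilize $V(v)$. By the abelian
property, input $m+1$ has the conditional law of an input to $\sigma_m$.

\subsubsection*{The marginal}
Let $\nu$ be the law of $\sigma_0$ under $\mu$. We have just shown that
$\nu Q_v=\nu$, where the kernels now act on $V(v)$. This is not yet enough, because
for the SSM the kernel $Q_v$ can have several stationary distributions.

Let $\nu_0$ be the law under which $v$ is empty and the subtrees $V(i)$ are
independent with laws $\pi_i$. For ARW let $t_0=0$, and for the SSM choose
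$t_0\in\{0,1\}$ with $\tau_{t_0}=1$. After jump $t_0$, the subtrees have law
$\bigotimes_i\pi_i$ under $\P^*$. Place $m$ particles at $v$ and run the procedure
above from that point, obtaining a sample from $\nu_0Q_v^m$. The procedure stops at
the first $t\geq t_0$ with $X(t)-X(t_0)+\tau_t\geq m$, and this equals
$U(m+X(t_0))$ for all large $m$. The ergodic theorem, the limit $U(m)/m\to g_v$,
and bounded convergence then give
\begin{equation}\label{eq:cesaro}
\nu=\lim_{n\to\infty}\frac1n\sum_{m=1}^n\nu_0Q_v^m.
\end{equation}

Now let $x\in V(i)$ for some child $i$. By commutativity, $\nu Q_x$ is the limit of
the averages of $\nu_0Q_xQ_v^m$. To sample from $\nu_0Q_xQ_v^m$, add a particle at
$x$ and first stabilize only $V(i)$. This sends a finite number $K$ of particles to
$v$. Apart from these particles, the resulting configuration $\sigma'$ again has
law $\nu_0$, by \eqref{eq:invariance} applied to $V(i)$. Given $\sigma'$ and $K$,
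the final configuration has law $\delta_{\sigma'}Q_v^{K+m}$. Shifting the exponent
by $K$ does not change the limit of the averages, so $\nu Q_x=\nu$ by
\eqref{eq:cesaro}. Thus $\nu$ is invariant under $Q_x$ for every $x\in V(v)$, and
by uniqueness $\nu=\pi_v$.\qed

\section{Miscellaneous random walk estimates}\label{app:walk}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Let $d=\deg v$. Each visit of the killed walk to $v$ is followed by another with
probability $\sum_ir_i/d$. Hence $g_v=d/(d-\sum_ir_i)$, which is the formula for
$\rho_v$. If $v\neq\rt$, each visit to $v$ is followed by a step to the parent with
probability $1/d$, so $r_v=g_v/d=\rho_v$. By induction from the leaves,
\[
r_v\leq\frac1{d-(d-1)/2}=\frac2{d+1}\leq\frac12.
\]
It follows that $1\leq g_v\leq2$ and $\rho_v\geq1/\Delta$ for all $v\in V$, proving
(i).

The sum $\sum_i(1-r_i)$ equals $1/\rho_v-1$ if $v\neq\rt$ and $1/\rho_v$ if
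$v=\rt$. This gives (ii). Iterating (ii) and discarding children outside $V$,
\[
\sum_{x\in V(v),\,|x|=j}\gamma(v,x)(1-r_x)\leq1-r_v,
\]
with equality when $v=\rt$ and $B_j\subseteq V$. As $1/2\leq1-r_x\leq1$, this
proves (iii).

A walk from $V(i)$ must pass through $v$ to reach the parent of $v$, so
$\varphi_v=r_v\varphi_i$ on $V(i)$. By induction from the leaves,
\[
\sum_{x\in V(v)}\varphi_v(x)^2\leq r_v^2\Bigl(1+\frac{d-1}2\Bigr)\leq\frac2{d+1}\leq\frac12,
\]
which completes the proof of (iv).
\end{proof}

\end{document}
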